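\documentclass[notitlepage]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{A Short Proof of the Giant Component Theorem for Irregular Product Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a Cartesian product of $t$ graphs of bounded degree, and let $d$ be its average degree. Diskin, Erde, Kang and Krivelevich proved that if the factors have isoperimetric constant at least $t^{-t^{1/4}}$, then bond percolation on $G$ with probability $\frac{1+\epsilon}{d}$ typically produces a unique giant component, of the same asymptotic density as in the Erd\H{o}s-R\'enyi random graph.

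We give a short proof, which only needs the isoperimetric constants to be at least $e^{-o(t)}$. One inequality shows both that the large clusters cover enough vertices and that almost every vertex is adjacent to one of them. One expectation bound then shows that they merge. The proof uses no projections, branching processes, tree counting or union bound over partitions. The same two steps also sharpen those authors' theorem on subcritical products of stars.
\end{abstract}

\section{Introduction and main results}
\emph{Bond percolation}, which goes back to Broadbent and Hammersley \cite{BH57}, is the study of the random subgraph $G_p$ in which the edges of a host graph $G$ are kept independently, each with probability $p$. For many host graphs of large degree $d$, a component of linear order appears once $p$ passes $\frac1d$, and its density does not depend on the host. For $\epsilon>0$, write $y=y(\epsilon)$ for the only root in $(0,1)$ of
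\begin{equation}\label{e:y}
1-y=e^{-(1+\epsilon)y}.
\end{equation}
This root depends continuously on $\epsilon$. The two classical examples are due to Erd\H{o}s and R\'enyi, and to Ajtai, Koml\'os and Szemer\'edi (see also \cite{BKL92}).

\begin{thm}[\cite{ER60,AKS82}]\label{t:classical}
Fix $\epsilon>0$, let $G$ be the complete graph $K_{d+1}$ or the hypercube $Q^d$, and let $p=\frac{1+\epsilon}{d}$. With probability tending to one as $d\to\infty$, one component of $G_p$ has order $(y+o(1))|G|$ and all others have order $o(|G|)$.
\end{thm}

The hypercube is the simplest high-dimensional product. The \emph{Cartesian product} $G=\square_{j=1}^tG^{(j)}$ of the \emph{base graphs} $G^{(1)},\dots,G^{(t)}$ has vertex set $\prod_jV(G^{(j)})$. Two vertices are adjacent when they differ in just one coordinate $j$ and their entries there are adjacent in $G^{(j)}$. For a graph $H$, let $\partial_H(A)$ be the number of edges with exactly one endpoint in $A$. The \emph{isoperimetric constant} $i(H)$ is the minimum of $\partial_H(A)/|A|$ over $1\le|A|\le|H|/2$. Asymptotics refer to $t\to\infty$, and \textbf{whp} means with probability $1-o(1)$.

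Lichev \cite{L22} found a component of linear order in supercritical products of bounded-degree graphs whose isoperimetric constants are at least inverse polynomial in $t$. Diskin, Erde, Kang and Krivelevich relaxed this hypothesis and obtained the full conclusion of Theorem \ref{t:classical}.

\begin{thm}[\cite{DEKK}]\label{t:DEKK}
Fix $C>0$ and a sufficiently small $\epsilon>0$. Let $G=\square_{j=1}^tG^{(j)}$ have average degree $d$, where $1\le\Delta(G^{(j)})\le C$ and $i(G^{(j)})\ge t^{-t^{1/4}}$ for every $j$. If $p=\frac{1+\epsilon}{d}$, then \textbf{whp} one component of $G_p$ has order $(y+o(1))|G|$ and all others have order $o(|G|)$.
\end{thm}

Their proof follows the plan of \cite{AKS82}: grow large clusters, show that they come close to almost every vertex, and merge them by sprinkling. The clusters are grown by an induction with an unbounded number of rounds, each involving a branching process, a sprinkling and a passage to disjoint subproducts, called projections. Collares, Doolittle and Erde \cite{CDE} later simplified this type of growth argument with their projection-first search. For regular hosts one can instead use the expansion of small sets. This is done in Krivelevich's short proof for the hypercube \cite{K23,K26}, and in the general theorems of \cite{DK,DKKM}. The proof in \cite{K23} combines a branching process, a count of trees, an edge-exposure martingale, disjoint subcubes, and a union bound over partitions. It also gives a logarithmic bound on the smaller components, which is not at issue here.

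We keep the plan of \cite{AKS82}, but carry it out with two short lemmas about arbitrary graphs. The result contains Theorem \ref{t:DEKK}, since $t^{1/4}\log t=o(t)$.

\begin{thm}\label{t:main}
Fix $C>0$ and any $\epsilon>0$. Let $G=\square_{j=1}^tG^{(j)}$ have average degree $d$, where $1\le\Delta(G^{(j)})\le C$ for every $j$ and $\min_j i(G^{(j)})\ge e^{-o(t)}$. If $p=\frac{1+\epsilon}{d}$, then \textbf{whp}
\begin{enumerate}[(a)]
\item the largest component of $G_p$ has order $(y+o(1))|G|$;
\item every other component of $G_p$ has order $o(|G|)$.
\end{enumerate}
\end{thm}

The first lemma shows that a small set $S$ misses all large clusters with probability at most $(1-y+o(1))^{|S|}$. The base here is sharp, so the case $|S|=2$ yields both the density of the large clusters and its concentration. Taking $S$ to be a neighbourhood shows that they are well spread. The second lemma merges them, using only the fact that $m$ clusters can merge fewer than $m$ times.

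Both lemmas adapt known ideas. The first applies the classical exponential martingale of Wald \cite{W44} to an edge-by-edge exploration in the manner of Krivelevich and Sudakov \cite{KS13}. Its closest predecessors are in \cite{DK}, where such an exploration is started from a set and analysed by Chernoff's bound and small-set expansion, and in the work of Christoph, Morawski and Wigderson \cite{CMW}, who use exponential supermartingales with vertex weights. The second adapts the proof of the sampling lemma of Karger, Klein and Tarjan \cite{KKT} from edges to short paths. It detects the giant by counting disconnected pairs, as in van der Hofstad \cite{H21}. Our contribution is the observation that these two estimates can replace the rest of the machinery.

The other long proof in \cite{DEKK} shows that, for large $s$, a product of stars with $s$ leaves has a component of order at least $|G|^{1-s^{-1/6}}$ even for some subcritical $p$. The same two steps give this with a better exponent.

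\begin{thm}\label{t:stars}
Fix an integer $s\ge200$ and $c>\frac13$. Let $G$ be the product of $t$ copies of the star $K_{1,s}$, and let $p=\frac ct$. Then \textbf{whp} $G_p$ has a component of order at least $|G|^{1-61/s}$.
\end{thm}

Section \ref{s:prelim} describes the exploration and proves the facts we need about products. Section \ref{s:main} contains the two lemmas, followed by the proofs of Theorems \ref{t:main} and \ref{t:stars}. Section \ref{s:discussion} compares the argument with the original one. Apart from the inequalities of Markov, Jensen and Hoeffding, everything we use is proved below.

\section{Preliminaries}\label{s:prelim}
For a set $A$ of vertices in a graph, $A^c$ is its complement and $e(A)$ is the number of edges inside it. The neighbourhood of a vertex $v$ is $N(v)$. A set is \emph{dominating} if every vertex belongs to it or has a neighbour in it. We write $x_+=\max\{x,0\}$, and drop the subscript in $\partial_H$ when the graph is clear.

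\subsection{The exploration algorithm}\label{s:explore}
Given a graph $H$ and $S\subseteq V(H)$, let $R(S)$ be the set of vertices in those components of $H_p$ which meet $S$. We find it as follows. Start with $R=S$. While some edge with exactly one endpoint in $R$ has not been queried, query the first such edge in a fixed order. If it lies in $H_p$, add its outer endpoint to $R$.

Given the past, each query succeeds with probability $p$. When the algorithm stops, $R=R(S)$ and every edge leaving $R$ has been queried.

\subsection{Preliminary lemmas}
In this subsection $G=\square_{j=1}^tG^{(j)}$ has $n$ vertices and average degree $d$, and $1\le\Delta(G^{(j)})\le C$ for every $j$. The degree of a uniformly random vertex is a sum of $t$ independent variables with values in $[0,C]$. Hoeffding's inequality \cite{H63} therefore gives, for every $\delta>0$,
\begin{equation}\label{e:degrees}
\big|\{v:|\deg(v)-d|>\delta t\}\big|\le2e^{-2\delta^2t/C^2}n.
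\end{equation}

We also need two standard isoperimetric facts. The first is a crude form of Harper's inequality \cite{H64}; see \cite{DS25} for sharper bounds in products.

\begin{lemma}\label{l:sparse}
Every non-empty $A\subseteq V(G)$ satisfies $e(A)\le C|A|\log_2|A|$.
\end{lemma}
\begin{proof}
This is clear if $|A|=1$. Otherwise some coordinate $j$ is not constant on $A$. Split $A$ according to this coordinate and let $B$ be a smallest non-empty class, so that $2|B|\le|A|$. Edges from $B$ to $A\setminus B$ change coordinate $j$, so there are at most $C|B|$ of them. By induction,
\[
e(A)\le C|B|\log_2(2|B|)+C|A\setminus B|\log_2|A\setminus B|\le C|A|\log_2|A|.\qedhere
\]
\end{proof}

The second is a form of a theorem of Chung and Tetali \cite{CT98}. We prove it by the usual device of changing one coordinate at a time.

\begin{lemma}\label{l:iso}
If $i(G^{(j)})\ge\iota>0$ for every $j$, then
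\begin{equation}\label{e:iso}
\partial(A)\ge\frac{\iota}{n}|A||A^c|\qquad\text{for every set $A$ of vertices.}
\end{equation}
\end{lemma}
\begin{proof}
Let $u,v$ be independent uniform vertices, and put $w^j=(v_1,\dots,v_j,u_{j+1},\dots,u_t)$. Fixing all coordinates but the $j$-th splits $V(G)$ into $n/n_j$ copies of $G^{(j)}$, where $n_j=|G^{(j)}|$. The vertices $w^{j-1}$ and $w^j$ are independent uniform vertices of a uniformly chosen copy. If this copy has $a$ vertices in $A$ and $b$ edges between $A$ and $A^c$, then $A$ separates them with probability
\[
\frac{2a(n_j-a)}{n_j^2}\le\frac{2\min\{a,n_j-a\}}{n_j}\le\frac{2b}{\iota n_j}.
\]
Averaging over the copies and summing over $j$, we see that $A$ separates $u=w^0$ from $v=w^t$ with probability at most $2\partial(A)/(\iota n)$. This probability equals $2|A||A^c|/n^2$.
\end{proof}

\section{Products of bounded-degree graphs}\label{s:main}
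Our first lemma says that an exploration is unlikely to stop at a set with a large boundary.

\begin{lemma}\label{l:explore}
Let $H$ be a graph, let $S\subseteq V(H)$ and let $p,z\in(0,1)$. In $H_p$, the set $R=R(S)$ satisfies
\[
\E\left[(1-z)^{|R|}e^{pz\,\partial_H(R)}\right]\le(1-z)^{|S|}.
\]
\end{lemma}
\begin{proof}
Run the algorithm of Section \ref{s:explore} and follow the quantity $M=(1-z)^{|R|}e^{pzQ}$, where $Q$ is the number of queries made so far. Initially $M=(1-z)^{|S|}$. Each query multiplies $M$ by a factor with conditional mean $(1-pz)e^{pz}\le1$. There are at most $|E(H)|$ queries, so the final value of $M$ has mean at most $(1-z)^{|S|}$. At the end, $Q\ge\partial_H(R)$.
\end{proof}

The second lemma says that if a dominating set meets few components, then sprinkling connects almost all of it.

\begin{lemma}\label{l:sprinkle}
Let $H$ be an $n$-vertex graph with maximum degree at most $\Delta$ which satisfies \eqref{e:iso} for some $\iota>0$. Let $F$ be a fixed spanning subgraph of $H$, and let $X$ be a dominating set of $H$ which meets $m$ components of $F$. For $q\in(0,1)$, the largest component $L$ of $F\cup H_q$ satisfies
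\[
\E\left[(|X|-|L|)_+^2\right]\le\frac{2nm}{\iota}\left(\frac{2\Delta}{q}\right)^3.
\]
\end{lemma}
\begin{proof}
Put $\phi(v)=v$ for $v\in X$, and otherwise let $\phi(v)$ be a neighbour of $v$ in $X$. For an edge $e=uv$ of $H$, let $P_e$ consist of the at most three edges of the walk $\phi(u),u,v,\phi(v)$. Each of them shares an endpoint with $e$, so every edge of $H$ lies in at most $2\Delta$ of the sets $P_e$.

Starting from $F$, go through the edges $e$ of $H$ in a fixed order. At the turn of $e$, add each edge of $P_e$ with probability $\rho=\frac{q}{2\Delta}$, using fresh coins. Overall, the edges of $H$ are added independently, each with probability at most $q$. We may therefore couple the final graph $F'$ so that $F'\subseteq F\cup H_q$.

Call $e=uv$ a \emph{trial} if $\phi(u)$ and $\phi(v)$ lie in different components just before its turn, and let $T$ be the number of trials. The number of components meeting $X$ starts at $m$ and never increases. Each trial lowers it with conditional probability at least $\rho^3$. Hence $\rho^3\,\E T\le m$.

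Now colour each vertex $v$ by the component of $F'$ containing $\phi(v)$. Every edge of $H$ whose ends have different colours was a trial. Summing \eqref{e:iso} over the colour classes $A$ gives
\[
\sum_A|A||A^c|\le\frac n\iota\sum_A\partial_H(A)\le\frac{2nT}{\iota}.
\]
The left side counts ordered pairs of differently coloured vertices. Each colour appears at most $|L|$ times in $X$, so there are at least $|X|(|X|-|L|)_+\ge(|X|-|L|)_+^2$ such pairs. Taking expectations completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
\begin{proof}
Write $n=|G|$, $\Delta=Ct$ and $\iota=\min_ji(G^{(j)})$, and assume that $t$ is large. The base graphs are connected and have at least two vertices, so $n\ge2^t$ and all degrees in $G$ lie in $[t,\Delta]$. Choose $\delta=\delta(t)\to0$ such that $\delta\ge t^{-1/3}$ and $\iota\ge e^{-\delta^3t}$. Call a vertex $v$ \emph{atypical} if $|\deg(v)-d|>\delta t$. By \eqref{e:degrees}, there are at most $e^{-\Omega(\delta^2t)}n=o(n)$ atypical vertices.

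Let $x_1n$ and $x_2n$ be the orders of the two largest components of $G_p$. We will show that
\begin{equation}\label{e:goal}
\E(1-x_1)^2\le(1-y)^2+o(1)\qquad\text{and}\qquad\E(x_1+x_2)\le y+o(1).
\end{equation}
This suffices, because of the identity
\[
(x_1-y)^2+2(1-y)x_2=(1-x_1)^2-(1-y)^2+2(1-y)(x_1+x_2-y).
\]
Indeed, by \eqref{e:goal} the right side has mean at most $o(1)$, and so $x_1\to y$ and $x_2\to0$ in probability.

\medskip\noindent\emph{The first bound in \eqref{e:goal}.}
Let $q=t^{-2}$ and define $p_1$ by $(1-p_1)(1-q)=1-p$. We view $G_p$ as the union of independent graphs $G_{p_1}$ and $G_q$. Call a component of $G_{p_1}$ \emph{big} if it has more than $K=2^{\delta t}$ vertices or contains an atypical vertex, and let $W$ be the set of vertices in big components. Including the atypical vertices in this way is harmless, since Lemma \ref{l:sprinkle} only needs the big components to be few.

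Set $D=d-(4C+1)\delta t$. Since $p_1D\to1+\epsilon$, by \eqref{e:y} there is $z=y+o(1)$ with $(1-z)e^{p_1zD}=1$. We claim that
\begin{equation}\label{e:key}
\Prob[S\cap W=\varnothing]\le(1-z)^{|S|}\qquad\text{for every $S\subseteq V(G)$ with $1\le|S|\le K$.}
\end{equation}
Indeed, if $S$ misses $W$, then the set $R=R(S)$ in $G_{p_1}$ has at most $K^2$ vertices, none of them atypical. By Lemma \ref{l:sparse},
\[
\partial_G(R)\ge(d-\delta t)|R|-2C|R|\log_2(K^2)=D|R|.
\]
Thus $(1-z)^{|R|}e^{p_1z\,\partial_G(R)}\ge1$, and \eqref{e:key} follows from Lemma \ref{l:explore} and Markov's inequality.

Let $X$ consist of $W$ and all vertices with no $G$-neighbour in $W$. This set is dominating. Let $m$ be the number of components of $G_{p_1}$ which it meets. At most $n/K$ components have more than $K$ vertices, so \eqref{e:degrees} and \eqref{e:key} with $S=N(v)$ give
\[
\E m\le\left(2^{-\delta t}+2e^{-2\delta^2t/C^2}+(1-z)^t\right)n=e^{-\Omega(\delta^2t)}n.
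\]
Put $\xi=(|X|/n-x_1)_+$. By Lemma \ref{l:iso}, we may apply Lemma \ref{l:sprinkle} conditionally on $F=G_{p_1}$. As $\delta\to0$ and $\delta^2t\ge t^{1/3}$, we obtain
\[
\E\xi^2\le O(t^9)\,e^{\delta^3t}\,e^{-\Omega(\delta^2t)}=o(1).
\]
Next, summing \eqref{e:key} over the sets $S=\{u,v\}$, for all ordered pairs $(u,v)$, gives
\[
\E\left(1-\frac{|W|}{n}\right)^2\le(1-z)^2+\frac1n=(1-y)^2+o(1).
\]
Since $0\le1-x_1\le1-|W|/n+\xi$, the last two displays imply the first bound in \eqref{e:goal}.

\medskip\noindent\emph{The second bound in \eqref{e:goal}.}
For a fixed integer $r\ge0$, let $\theta_r(v)$ be the probability that $G_p$ has a path of length $r$ starting at $v$, and let $\theta_r$ be the average of $\theta_r(v)$ over $v$. In a component with more than $\Delta^r$ vertices, every vertex starts such a path. Hence
\begin{equation}\label{e:upper}
\E(x_1+x_2)\le\theta_r+\frac{2\Delta^r}{n}=\theta_r+o(1).
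\end{equation}
Let $Z_v$ count the $G$-neighbours of $v$ which start a path of length $r$ in $G_p-v$. As only $o(n)$ vertices are atypical and $\Delta\le Cd$,
\[
\frac1n\sum_v\E Z_v\le\frac1n\sum_u\deg(u)\,\theta_r(u)\le(\theta_r+o(1))d.
\]
A path of length $r+1$ from $v$ begins with an edge to one of these $Z_v$ neighbours, and the edges at $v$ are independent of $G_p-v$. By Jensen's inequality,
\[
\theta_{r+1}\le\frac1n\sum_v\E\left[1-(1-p)^{Z_v}\right]\le1-(1-p)^{(\theta_r+o(1))d}.
\]
The numbers $a_r=\limsup_{t\to\infty}\theta_r$ thus satisfy $a_{r+1}\le1-e^{-(1+\epsilon)a_r}$. They are non-increasing, so they have a limit $a$, and $a\le1-e^{-(1+\epsilon)a}$. By \eqref{e:y} and concavity, this forces $a\le y$. Since \eqref{e:upper} holds for every fixed $r$, the second bound in \eqref{e:goal} follows.
\end{proof}

\subsection{Proof of Theorem \ref{t:stars}}
As in \cite{DEKK}, we work in two adjacent layers of $G$ on which the percolation is supercritical. Their degrees differ, so, as in \cite{CMW}, we give each vertex $v$ its own weight $z_v\in(0,1)$. In the proof of Lemma \ref{l:explore}, start from $M=\prod_{u\in S}(1-z_u)$. Let a query with outer endpoint $v$ multiply $M$ by $e^{pz_v}$, and also by $1-z_v$ if it succeeds. This factor again has conditional mean at most one, so
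\begin{equation}\label{e:weighted}
\E\exp\Bigg(\sum_{u\in R}\Big(\log(1-z_u)+p\sum_{v\in N(u)\setminus R}z_v\Big)\Bigg)\le\prod_{u\in S}(1-z_u).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:stars}]
Let $V_j$ be the set of vertices in which exactly $j$ coordinates are centres of stars. Put $k=\lceil60t/s\rceil$, $H=G[V_k\cup V_{k-1}]$ and $n=|H|\ge s^{t-k}$. The graph $H$ is bipartite, with degrees $ks\ge60t$ on $V_k$ and $t-k+1\ge t/2$ on $V_{k-1}$. Its maximum degree is at most $st$.

We first check \eqref{e:iso} for $H$ by averaging over shortest paths, a standard method for symmetric graphs (see \cite{BS92}). From $V_k$, a double step in $H$ can turn any centre coordinate into any leaf, and then any leaf coordinate into a centre. At most $k$ double steps move the centres to prescribed positions, and two double steps change one leaf coordinate at will while restoring the others. So $H$ has diameter at most $2k+4(t-k)+2\le4t$. Permutations of the coordinates, and of the leaves in each coordinate, act transitively on $E(H)$. A uniform shortest path between two independent uniform vertices therefore uses each edge with probability at most $4t/|E(H)|\le8t/n$. Hence $2|A||A^c|/n^2\le8t\,\partial_H(A)/n$, which is \eqref{e:iso} with $\iota=\frac1{4t}$.

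Let $p_1=\frac1{3t}$ and $q=t^{-2}$. For large $t$ we may assume $H_{p_1}\cup H_q\subseteq G_p$, with $H_{p_1}$ and $H_q$ independent. Put $z_v=\frac12$ on $V_k$ and $z_v=\frac1{20}$ on $V_{k-1}$. With neighbourhoods taken in $H$, every vertex $u$ satisfies
\[
\log(1-z_u)+p_1\sum_{v\in N(u)}z_v\ge\min\left\{1-\log2,\ \frac1{12}-\log\frac{20}{19}\right\}>\frac1{50}.
\]
Let $W$ be the set of vertices in components of $H_{p_1}$ of order more than $2^{\sqrt t}$. If $S=N(v)$ misses $W$, then $R=R(S)$ has at most $st2^{\sqrt t}$ vertices. The exponent in \eqref{e:weighted} is then at least $|R|/50-2p_1e(R)$, which is positive for large $t$ by Lemma \ref{l:sparse}. By Markov's inequality, $\Prob[N(v)\cap W=\varnothing]\le(19/20)^{t/2}$.

Again let $X$ consist of $W$ and all vertices of $H$ with no neighbour in $W$. The expected number of components of $H_{p_1}$ meeting $X$ is at most $e^{-\Omega(\sqrt t)}n$. By Lemma \ref{l:sprinkle}, the largest component $L$ of $H_{p_1}\cup H_q$ satisfies $\E[(|X|-|L|)_+^2]\le e^{-\Omega(\sqrt t)}n^2$. Since $X$ is dominating, $|X|\ge n/(st+1)$. Therefore \textbf{whp}
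\[
|L|\ge\frac{n}{2(st+1)}\ge\frac{s^{(1-60/s)t-1}}{2(st+1)}\ge|G|^{1-61/s},
\]
where the last step uses $|G|=(s+1)^t$ and $s\ge(s+1)^{1-1/(5s)}$, valid for $s\ge200$.
\end{proof}

\section{Discussion}\label{s:discussion}
The table below shows what replaces each part of the original proof of Theorem \ref{t:DEKK}.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{3.2cm}|p{6.7cm}|p{4.6cm}|}
\hline
Task & In \cite{DEKK} & Here\\
\hline\hline
Growing clusters & Induction with projections, branching processes and repeated sprinkling & \eqref{e:key}, from Lemmas \ref{l:sparse} and \ref{l:explore}\\
\hline
Spread of the clusters & A second projection argument & \eqref{e:key} with $S=N(v)$\\
\hline
Concentration & Azuma-Hoeffding for edge exposure & \eqref{e:key} with $|S|=2$\\
\hline
Merging & Edge-disjoint paths across every partition, and a union bound & The expected number of trials in Lemma \ref{l:sprinkle}\\
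\hline
Upper bound & A branching process and concentration & Jensen's inequality\\
\hline
\end{tabular}
\end{center}

Beyond the bounds on the order and degrees of $G$, the product structure enters the proof of Theorem \ref{t:main} only through \eqref{e:degrees} and Lemmas \ref{l:sparse} and \ref{l:iso}.

Some isoperimetric hypothesis is needed. The product of $Q^{t-1}$ with a long path has many disjoint cuts of $2^{t-1}$ edges each. If the path is long enough, the cuts which are deleted entirely will \textbf{whp} break the graph into pieces of order $o(|G|)$. However, this mechanism needs a path of doubly exponential length in $t$, which leaves a wide gap.

\begin{question}
Does the conclusion of Theorem \ref{t:main} hold whenever $\min_ji(G^{(j)})\ge\exp\left(-e^{o(t)}\right)$?
\end{question}

\end{document}
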